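\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\pr}{\noindent{\it Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\rK}{\widetilde{\mathrm K}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\title{A Serre--Swan Theorem for Nonlinear Distributional Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

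\begin{abstract}
All finitely generated projective modules over the special Colombeau algebra $\G(X)$ of a connected, not necessarily compact manifold are classified. This completes the structure theorem of Kunzinger and Steinbauer for generalized sections to a theorem of Serre--Swan type. Over $\C$, the modules correspond to nets of vector bundles of bounded rank whose characteristic classes grow moderately, taken up to eventual isomorphism on compact sets. Over $\R$ the same holds if $H^1(X;\Z/2)$ is finite. In general one further invariant, an Euler cocycle, is shown to be needed and to suffice. As applications, it is determined when two bundles have isomorphic modules of generalized sections, and $K_0(\G(X))$ is computed for $X$ of finite homotopy type.
\vskip1em
\noindent{\footnotesize {\bf Mathematics Subject Classification (2020):}
Primary: 46F30; secondary: 46T30, 13C10, 55R40, 53C23}

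\noindent{\footnotesize{\bf Keywords:} Colombeau algebras, projective modules, Serre--Swan theorem, characteristic classes, quantitative homotopy theory}
\end{abstract}

\section{Introduction}

By the smooth version of Swan's theorem (\cite{swan}), vector bundles over a connected manifold $X$ correspond to finitely generated projective modules over $\mathcal C^\infty(X)$. In the nonlinear distributional geometry of Kunzinger and Steinbauer (\cite{ks}, see also \cite{gkos}) the smooth functions are replaced by the special variant $\G(X)$ of Colombeau's algebra (\cite{col}). Their main structure theorem (\cite{ks}, Th.\ 4 together with Th.\ 5) says that the generalized sections of a smooth vector bundle $E$ satisfy
\begin{equation}\label{ksthm}
\Gamma_\G(X,E)\cong \G(X)\otimes_{\mathcal C^\infty(X)}\Gamma(X,E)
\end{equation}
and form a finitely generated projective $\G(X)$-module. This is one direction of a Serre--Swan theorem. It leaves open which other projective modules exist, and how much of $E$ can be recovered from $\Gamma_\G(X,E)$.

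Later work has supplied generalized connections and their characteristic classes on a given smooth principal bundle (\cite{ksv}), generalized sections in the full variant of the theory (\cite{nigsch}), and a description of the projective ideals in the ring of generalized numbers (\cite{vernaeve}). To our knowledge neither of the two questions has been settled.

We answer both by classifying all finitely generated projective $\G(X)$-modules, without stabilization. Each such module determines a net $(E_\eps)_\eps$ of vector bundles of bounded rank, defined on larger and larger parts of $X$. Theorem \ref{main} shows that a net occurs precisely if its real characteristic classes grow at most like a power of $1/\eps$ on each compact set. For complex scalars it also shows that two modules are isomorphic precisely if, on each compact set, their bundles are isomorphic for small $\eps$. No estimate is required of these bundle isomorphisms. For real scalars the last statement remains true if $H^1(X;\Z/2)$ is finite, but it fails in general. Theorem \ref{real} gives the complete invariant in that case.

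The proofs draw on quantitative topology. Lower bounds for Lipschitz constants of projections in terms of Chern classes appear in \cite{rieffel}. Lipschitz representatives of $K$-theory classes are constructed in \cite{wxy}, but with matrices of unrestricted size, whereas finite generation forces us to bound the size. We use the theorem of Chambers, Dotterrer, Manin and Weinberger on Lipschitz homotopies (\cite{cdmw}). For compact $X$ and complex scalars, that theorem and the lemmas of section \ref{proj} already give the uniqueness part of the classification. Our Proposition \ref{control} adapts Guth's rounding argument (\cite{guth}) and Manin's shadowing principle (\cite{manin}) to twisted coefficients and to bounds that vary from cell to cell. The possibility of such varying bounds is pointed out in the introduction of \cite{manin}. The particular difficulty of the Colombeau setting is that the exponent in a bound $O(\eps^{-N})$ depends on the compact set. Isomorphisms obtained separately on larger and larger compact sets therefore cannot be combined by a diagonal argument, since the exponent belonging to a large set would enter the estimates on the small ones. Lemmas \ref{adjust} and \ref{linear} remove this obstacle, and Example \ref{sharp} shows that it is a real one.

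The paper is arranged as follows. Section \ref{proj} translates projective modules into nets of maps into Grassmannians. Section \ref{nets} introduces the invariant, and section \ref{lip} provides the Lipschitz estimates. The classification is proved in section \ref{class} and applied to generalized sections and to $K$-theory in section \ref{appl}.

Throughout, $X$ is a connected paracompact smooth Hausdorff manifold of dimension $n\ge1$, and functions and bundles are taken over $\K=\R$ or $\C$. We fix a smooth triangulation of $X$ and finite connected subcomplexes $K_1\subseteq K_2\subseteq\dots$ whose interiors cover $X$. Simplices and prisms $[0,1]\times\sigma$ carry their standard metrics. On $X$ the resulting metric is locally bi-Lipschitz equivalent to any Riemannian one. The $k$-skeleton of a complex $K$ is $K^{(k)}$. By $\Proj\G(X)$ we denote the set of isomorphism classes of finitely generated projective $\G(X)$-modules.

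\section{Projections over special Colombeau algebras}\label{proj}

Nets are indexed by $\eps\in I=(0,1]$ and, as in \cite{ks}, may depend arbitrarily on $\eps$. A net of numbers is {\em moderate} if it is $O(\eps^{-N})$ for some $N$, and {\em negligible} if it is $O(\eps^N)$ for all $N$, as $\eps\to0$. A net of smooth functions is moderate resp.\ negligible if the supremum of each derivative on each compact set is. The algebra $\G(X)$ consists of moderate nets modulo negligible ones. For a moderate net, negligibility need only be tested in order zero (\cite{ks}, Sec.\ 4).

We call a net of subsets $U_\eps\subseteq X$ {\em exhausting} if each compact set lies in $U_\eps$ for small $\eps$. A moderate net of smooth functions defined on exhausting open sets determines an element of $\G(X)$ by cutting off. We shall often use the following diagonal principle. If, for each $j$, a statement $S_j(\eps)$ holds for small $\eps$, then $S_{j(\eps)}(\eps)$ holds for small $\eps$ with suitable $j(\eps)\to\infty$. Indeed, choose thresholds $\eps_j\searrow0$ and put $j(\eps)=j$ on $(\eps_{j+1},\eps_j]$. The notation $K_{j(\eps)}$ always implies $j(\eps)\to\infty$, and {\em shrinking} means replacing $j(\eps)$ by a smaller function that still tends to infinity.

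Let $Y_r$ be the Grassmannian of orthogonal projections of rank $r$ in $\K^m$. The union of $Y_0,\dots,Y_m$ is a compact submanifold of the self-adjoint matrices. Let $\rho$ be the nearest point retraction onto it, defined on a tubular neighborhood $\mathcal T$ so small that all derivatives of $\rho$ are bounded. A map $f$ into $Y_r$ defines a vector bundle $\im f$.

A {\em projection net} is a moderate net of smooth maps $p_\eps:U_\eps\to Y_{r_\eps}$ on exhausting open sets, with $m$ fixed. Its class $p\in M_m(\G(X))$ is idempotent.

\begin{lemma}\label{lift}
Every finitely generated projective $\G(X)$-module is isomorphic to $p\,\G(X)^m$ for some projection net $(p_\eps)_\eps$.
\end{lemma}
\pr The module is the image of an idempotent $e\in M_m(\G(X))$. We first use Kaplansky's formula to make it self-adjoint. The matrix $z=1+(e-e^*)^*(e-e^*)$ has a representative with $z_\eps\ge1$, so it is invertible by Cramer's rule. From $ze=ez=ee^*e$ and $z=z^*$ we see that $p=ee^*z^{-1}$ is a self-adjoint idempotent with $pe=e$ and $ep=p$. Thus $p$ and $e$ have the same image.

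Let $(a_\eps)_\eps$ be a self-adjoint representative of $p$. Since $\operatorname{dist}(t,\{0,1\})\le2|t^2-t|$ for real $t$, the distance from $a_\eps$ to $\bigcup_rY_r$ is negligible on compact sets. The components $U_\eps$ of $a_\eps^{-1}(\mathcal T)$ containing $K_1$ are therefore exhausting. On them $p_\eps=\rho\circ a_\eps$ has constant rank and is moderate, and $p_\eps-a_\eps$ is negligible by the order zero test.\ep

A net of maps on exhausting subsets of a manifold is {\em Lipschitz moderate} if each point has a neighborhood on which the Lipschitz constants are moderate. On $X$ or $[0,1]\times X$ this can be checked on each cell separately.

\begin{lemma}\label{smooth}
Let $f_\eps$ be a Lipschitz moderate net of maps from exhausting subsets of $X$ or $\R\times X$ to $Y_{r_\eps}$. Then there is a moderate net of smooth maps $g_\eps$ from exhausting open sets to $Y_{r_\eps}$ with $g_\eps-f_\eps\to0$ uniformly on compact sets.
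\end{lemma}
\pr Take a partition of unity $(\chi_i)$ with compact supports in a locally finite family of charts. For small $\eps$, depending on $i$, the matrix function $\chi_if_\eps$ is $\eps^{-N_i}$-Lipschitz in the $i$-th chart. Convolve it with a compactly supported mollifier at scale $\eps^{N_i+1}$. For small $\eps$ the support stays in the chart, and for the remaining $\eps$ we replace the term by $0$. The sum over $i$ is moderate and differs from $f_\eps$ by $O(\eps)$ on compact sets. Now compose with $\rho$ on exhausting open sets where this difference is small.\ep

\begin{lemma}\label{kato}
If two projection nets are joined by a Lipschitz moderate net of homotopies $F_\eps:[0,1]\times K_{j(\eps)}\to Y_{r_\eps}$, then their classes $p,q$ are conjugate in $M_m(\G(X))$.
\end{lemma}
\pr Suppose first that $p_\eps-q_\eps\to0$ uniformly on compact sets. Then $u=qp+(1-q)(1-p)=1+(2q-1)(p-q)$ is invertible by Cramer's rule, and $up=qu$.

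In general, extend $F_\eps$ constantly in $t$ outside $[0,1]$ and apply Lemma \ref{smooth}. By the first case we may assume that $F_\eps$ is smooth and moderate. Following Kato (\cite{kato}, Ch.\ II, \S4), solve
\[
\partial_tW_\eps=B_\eps W_\eps,\qquad W_\eps(0)=1,\qquad B_\eps=[\partial_tF_\eps,F_\eps].
\]
As $B_\eps$ is skew-adjoint and $[B_\eps,F_\eps]=\partial_tF_\eps$, the matrix $W_\eps(1)$ is unitary and conjugates $F_\eps(0)$ into $F_\eps(1)$. In local coordinates on $X$, variation of constants and unitarity give, for $\alpha\ne0$ and $0\le t\le1$,
\[
\|\partial^\alpha W_\eps(t)\|\le\sum_{\gamma<\alpha}\binom\alpha\gamma\int_0^1\|\partial^{\alpha-\gamma}B_\eps(s)\|\,\|\partial^\gamma W_\eps(s)\|\,ds .
\]
By induction $W_\eps(1)$ is moderate, and so is its inverse $W_\eps(1)^*$.\ep

\section{Characteristic classes, moderate bundle nets}\label{nets}

A {\em sign system} is a local coefficient system with fiber $\R$ and structure group $\{\pm1\}$, such as the orientation system $o(E)$ of a real bundle $E$. A finite complex $K$ carries only finitely many of them up to isomorphism. A cochain assigns to each cell a parallel section over it, so its values have a well-defined modulus. For a cohomology class $c$ with such coefficients, let $\|c\|_K$ be the least supremum norm of a simplicial cocycle representing $c|_K$.

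By the {\em characteristic classes} of a bundle $E$ of rank $r$ we mean the real Chern classes if $\K=\C$. If $\K=\R$ we mean the real Pontryagin classes and, for even $r>0$, the Euler class, which has coefficients in $o(E)$.

\begin{defi}
A {\em bundle net} is a net of vector bundles $E_\eps\to U_\eps$ over exhausting open sets, where $E_\eps$ has constant rank $r_\eps$ and $\sup_\eps r_\eps<\infty$.
\begin{itemize}
\item[(i)] Two bundle nets are {\em equivalent} if for every $j$ we have $E_\eps|_{K_j}\cong E'_\eps|_{K_j}$ for small $\eps$.
\item[(ii)] A bundle net is {\em moderate} if for every $j$ the norms $\|\cdot\|_{K_j}$ of the characteristic classes of $E_\eps$ are moderate.
\end{itemize}
We write $\V(X)$ for the set of equivalence classes of moderate bundle nets.
\end{defi}

Bundles and isomorphisms may be taken continuous here, and it suffices to give $E_\eps$ over some $K_{j(\eps)}$. For Chern and Pontryagin classes, (ii) just says that the pairing with each fixed homology class of $X$ is moderate. Pullback along a continuous map of finite complexes is bounded for the above norms, uniformly in the sign system. Hence $\V(X)$ does not depend on the triangulation, makes sense for any connected locally finite complex, and is a homotopy invariant.

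\begin{prop}\label{beta}
The assignment $p\,\G(X)^m\mapsto(\im p_\eps)_\eps$ defines a map
\[
\beta:\Proj\G(X)\to\V(X).
\]
It takes direct sums and tensor products to the corresponding operations on bundles, and $\Gamma_\G(X,E)$ to the constant net $(E)_\eps$.
\end{prop}
\pr The characteristic classes of $\im p_\eps$ are represented by the pullbacks under $p_\eps$ of fixed closed forms on the Grassmannians. The integrals of these pullbacks over any fixed simplex are moderate.

An isomorphism between the images of $p$ and $q$ is given by matrices $u,v$ over $\G(X)$ with $vu=p$ and $uv=q$, having representatives with $u_\eps=q_\eps u_\eps p_\eps$ and $v_\eps=p_\eps v_\eps q_\eps$. On $K_j$ we have, for small $\eps$,
\begin{equation}\label{uv}
\|v_\eps u_\eps-p_\eps\|\le\tfrac12,\qquad\|u_\eps v_\eps-q_\eps\|\le\tfrac12 .
\end{equation}
So $u_\eps:\im p_\eps\to\im q_\eps$ is an isomorphism there, and $\beta$ is well defined. Sums and tensor products correspond to block sums and Kronecker products of projections. The last assertion follows from (\ref{ksthm}) by writing $E$ as the image of a smooth projection.\ep

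By adding zero rows and columns we may, and from now on do, assume $m\ge r+n+4$ for all ranks $r$ under consideration. We collect the classical facts about $Y=Y_r$ that will be needed (cf.\ \cite{ms}, \cite{steenrod}). Call the following characteristic classes {\em basic}: the Chern classes $c_1,\dots,c_r$, resp.\ the Pontryagin classes of degree $4i$ with $1\le i<r/2$ and the Euler class for even $r>0$. For $2\le k\le n+1$ let $V_k$ be the orthogonal sum of the coefficient systems of the basic classes of degree $k$ of the tautological bundle over $Y$ (possibly $V_k=0$). Let $\omega_k$ be the closed $V_k$-valued $k$-form on $Y$ whose components are the corresponding Chern--Weil forms of the canonical connection.

\begin{itemize}
\item[(G1)] Given a rank $r$ bundle over a complex of dimension at most $n+1$, a fiberwise linear injection into $\K^m$ defined over a subcomplex extends to the whole bundle. Hence each rank $r$ bundle over $K_j$ is isomorphic to $\im f$ for some $f:K_j\to Y$. Also, an isomorphism $\theta:\im f\to\im g$ yields a homotopy from $f$ to $g$ which, in the real case, transports orientations as $\theta$ does. Conversely, each homotopy yields such an isomorphism.
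\item[(G2)] The group $\pi_1(Y)$ has order at most $2$. The basic classes freely generate the rational cohomology of $BU(r)$ resp.\ $BSO(r)$. So through dimension $n+1$ they identify the universal cover $\widetilde Y$ rationally with a product of simply connected Eilenberg--MacLane spaces. In particular, for $2\le k\le n+1$ the period map
\[
\per:\pi_k(Y,y)\to(V_k)_y,\qquad\alpha\mapsto\int_\alpha\omega_k,
\]
on the finitely generated group $\pi_k(Y,y)$ has finite kernel, and its image is a lattice of full rank. Writing $\Pi_k$ for the local system of these groups, we have $\Pi_k\otimes\R\cong V_k$.
\end{itemize}

\section{Lipschitz control of maps and homotopies}\label{lip}

In this section $Y=Y_r$ is fixed, and $C$ denotes constants that depend only on $Y$ and $n$. We let $K$ be a finite simplicial complex of dimension at most $n$, and $T$ either $K$ or $[0,1]\times K$ with the product cells. All maps and homotopies are Lipschitz. This is no restriction: since $Y$ is a smooth neighborhood retract, a continuous map which is Lipschitz on a subcomplex can be approximated by Lipschitz maps agreeing with it there.

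For $f:T\to Y$ and a homotopy $F$ from $f$ to $g$, define a $k$-cocycle and a $(k-1)$-cochain with coefficients in $f^*V_k$ by
\[
\kappa_k(f)(\sigma)=\int_\sigma f^*\omega_k,\qquad h_k(F)(\tau)=\int_{[0,1]\times\tau}F^*\omega_k\qquad(2\le k\le n+1).
\]
The cocycle $\kappa_k(f)$ represents the basic classes of $\im f$ of degree $k$. We identify $g^*V_k$ with $f^*V_k$ along $F$. Stokes' theorem then reads
\begin{equation}\label{stokes}
\kappa_k(g)-\kappa_k(f)=\delta h_k(F).
\end{equation}

The one result of quantitative topology that we quote is \cite{cdmw}, Th.\ B:
\begin{quote}\it
Let $Z$ be a finite complex of dimension $d$, and let $Z'$ be a finite simply connected complex which is rationally equivalent to a product of Eilenberg--MacLane spaces through dimension $d$. Then for $L\ge1$ any two homotopic $L$-Lipschitz maps $Z\to Z'$ are joined by a $C(Z,Z')L$-Lipschitz homotopy $[0,1]\times Z\to Z'$.
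\end{quote}
We need it only for $Z$ a sphere and $Z'=\widetilde Y$, where it applies by (G2) after smooth triangulation.

\begin{lemma}\label{fill}
Let $\sigma$ be a $k$-cell of $T$ with $k\ge1$, let $f:\sigma\to Y$, and let $L\ge1$. If $k\ge2$, assume that $f$ is $L$-Lipschitz on each facet and that $|\int_\sigma f^*\omega_k|\le L$. Then $f$ is homotopic relative to $\partial\sigma$ to a $CL$-Lipschitz map.
\end{lemma}
\pr Lift $f$ to the compact manifold $\widetilde Y$. For $k=1$ take a shortest geodesic. For $k\ge2$ identify $\sigma$ with the unit ball $B$ by a fixed bi-Lipschitz map, and fix $y\in\widetilde Y$. The map $f|_{\partial B}$ is null-homotopic. By the quoted theorem it has a $CL$-Lipschitz extension $f_0$ that equals $y$ on $\frac12B$.

Relative to $\partial B$, the map $f$ is homotopic to the result of inserting some $\alpha\in\pi_k(\widetilde Y,y)$ into $f_0$ on $\frac12B$. We have
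\[
|\per\alpha|=\Big|\int_B f^*\omega_k-\int_Bf_0^*\omega_k\Big|\le CL^k .
\]
By (G2), $\alpha$ is a sum of at most $CL^k$ elements of a fixed finite symmetric generating set. Insert rescaled copies of fixed Lipschitz representatives of these elements in disjoint balls of radius $1/(CL)$ inside $\frac12B$. The resulting map is $CL$-Lipschitz.\ep

In the next result it is essential that the constant does not depend on $T$. The rounding step in its proof is taken from \cite{guth}, \cite{manin}.

\begin{prop}\label{control}
Let $A\subseteq T$ be a subcomplex, and let $\lambda\ge1$ be a function on the cells of $T$ with $\lambda(\tau)\le\lambda(\sigma)$ for $\tau\subseteq\sigma$. Let $f:T\to Y$ satisfy $\Lip(f|_\sigma)\le\lambda(\sigma)$ for $\sigma\subseteq A$. For $2\le k\le n+1$ let
\[
a_k=\kappa_k(f)+\delta b_k,\qquad b_k|_A=0,
\]
and assume that $|a_k(\sigma)|\le\lambda(\sigma)$ for all $k$-cells $\sigma\not\subseteq A$. Then $f$ is homotopic relative to $A\cup T^{(0)}$ to a map $g$ with $\Lip(g|_\sigma)\le C\lambda(\sigma)$ for all $\sigma$. Moreover, $\kappa_k(g)=a_k+\delta b'_k$ with $|b'_k|\le C$.
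\end{prop}
\pr By (\ref{stokes}), a homotopy relative to $A\cup T^{(0)}$ preserves the hypotheses, with the same $a_k$ and new $b_k$. We improve $f$ one skeleton at a time, always extending homotopies to $T$ by the homotopy extension property. Lemma \ref{fill} takes care of the edges.

Suppose that $k\ge2$ and that the Lipschitz bound holds on $A\cup T^{(k-1)}$. Let $\tau\not\subseteq A$ be a $(k-1)$-cell. Since the periods form a lattice of full rank, there is an element of $\pi_k(Y)$, based at a point of $f(\tau)$, whose period is within distance $C$ of $b_k(\tau)$. Modify the stationary homotopy of $f|_\tau$ by this element in the interior of $[0,1]\times\tau$. Doing so for all $\tau$, and staying stationary on $A\cup T^{(k-2)}$, we obtain a homotopy $H$ with $|h_k(H)-b_k|\le C$. Its end $f'$ agrees with $f$ on $A\cup T^{(k-1)}$, and
\[
\kappa_k(f')=a_k+\delta b_k',\qquad b_k':=h_k(H)-b_k .
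\]
Thus $|\kappa_k(f')(\sigma)|\le C\lambda(\sigma)$ for each $k$-cell $\sigma\not\subseteq A$. Applying Lemma \ref{fill} to these cells establishes the Lipschitz bound on $A\cup T^{(k)}$ and does not alter $\kappa_k$. The later steps end in maps that are unchanged on $T^{(k)}$, and there are at most $n+1$ steps.\ep

To apply this to a homotopy $F$ we need bounds on $h_k(F)$. These may require changing the homotopy class of $F$. The following lemma achieves this with an error that is independent of the maps at the two ends.

\begin{lemma}\label{adjust}
There is a constant $C(K)$, depending only on $K$, $Y$ and $n$, with the following property. Let $F$ be a homotopy from $f$ to $g:K\to Y$, and let $b_k$ be cochains with $\delta b_k=\delta h_k(F)$ for $2\le k\le n+1$. Then there is a homotopy $F'$ from $f$ to $g$ with $|h_k(F')-b_k|\le C(K)$ for all $k$.
\end{lemma}
\pr The systems $f^*\Pi_l$ and $f^*V_l$, together with the period maps, are determined by the pullback of the covering $\widetilde Y\to Y$. So only finitely many isomorphism types occur as $f$ varies. Choose an integer $M\ge1$ that annihilates the torsion of $H^l(K;f^*\Pi_l)$ for all $f$ and $2\le l\le n$. Put $M_k=M^{\max(n-k,0)}$.

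We claim that for every cocycle $\alpha\in Z^{k-1}(K;f^*\Pi_k)$ there is a homotopy $S$ from $f$ to itself, stationary on $K^{(k-2)}$, with
\begin{equation}\label{self}
h_k(S)=M_k\per\alpha .
\end{equation}
Define $S$ over $K^{(k-1)}$ by modifying the stationary homotopy by $\alpha(\tau)$ on each prism $[0,1]\times\tau$. Since $\delta\alpha=0$, it extends to a self-homotopy over $K^{(k)}$.

Suppose that $S$ is defined over $K^{(l-1)}$, where $k<l\le n$. The obstruction to extending it is a cocycle $\mathfrak o(S)\in Z^l(K;f^*\Pi_l)$. Its value on $\sigma$ is the class of the map on $\partial([0,1]\times\sigma)$ given by $S$ and two copies of $f$. The integrals of $\omega_l$ over these two copies cancel, so $\per\mathfrak o(S)=\pm\delta h_l(S)$. By (G2), the cohomology class of $\mathfrak o(S)$ is therefore torsion. As $S$ is stationary on the vertices, its $M$-fold concatenation has obstruction cocycle $M\mathfrak o(S)$, which is a coboundary. By obstruction theory (\cite{steenrod}, Part III), this concatenation extends over $K^{(l)}$ after a change over the interiors of the $(l-1)$-simplices. Since $l>k$, the only effect on $h_k$ is multiplication by $M$. Induction on $l$ proves the claim.

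Now $b_k-h_k(F)$ lies in $Z^{k-1}(K;f^*V_k)=Z^{k-1}(K;f^*\Pi_k)\otimes\R$. In this space the cocycles (\ref{self}) form a lattice of full rank. Only finitely many such lattices occur up to isometry, so their covering radii are bounded by some $C(K)$. Preceding $F$ by a suitable $S$ adds $h_k(S)$ to $h_k(F)$ and achieves $|h_k(F)-b_k|\le C(K)$. It leaves $h_i(F)$ unchanged for $i<k$, and by (\ref{stokes}) it changes no $\delta h_i(F)$. Carrying this out for $k=2,\dots,n+1$ in turn gives $F'$.\ep

\section{Classification of projective modules}\label{class}

We now let everything depend on $\eps$. Since only finitely many ranks occur, the constants of section \ref{lip} may be chosen uniformly in $r_\eps$. A net of cochains on $K_{j(\eps)}$ is called {\em moderate} if its values on each fixed simplex are.

\begin{lemma}\label{linear}
Let $c_\eps$ be $k$-cocycles on $K_{j(\eps)}$ with coefficients in sign systems $\mathcal L_\eps$.
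\begin{itemize}
\item[(i)] If $\|[c_\eps]\|_{K_i}$ is moderate for each $i$, then $(c_\eps)_\eps$ is cohomologous to a moderate net of cocycles.
\item[(ii)] Suppose that $(c_\eps)_\eps$ is a moderate net of coboundaries, and that each $\mathcal L_\eps$ is isomorphic to the restriction of one of finitely many sign systems on $X$. Then, after shrinking, $c_\eps=\delta b_\eps$ for a moderate net $(b_\eps)_\eps$.
\end{itemize}
\end{lemma}
\pr We regard cochains as linear functionals on chains with the same coefficients.

(i) Enumerate the $k$-simplices of $X$ so that those of each $K_i$ form an initial segment. Fix $\eps$ and choose a unit section of $\mathcal L_\eps$ over each simplex of $K_{j(\eps)}$. Call $\sigma$ dependent if $\partial\sigma$ is in the span of the boundaries of its predecessors, and independent otherwise. For dependent $\sigma$ there is a unique cycle $z_\sigma$ equal to $\sigma$ plus a combination of independent predecessors. These cycles form a basis of the $k$-cycles of $K_{j(\eps)}$.

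Put $a_\eps(\sigma)=c_\eps(z_\sigma)$ for dependent $\sigma$, and $a_\eps(\sigma)=0$ otherwise. Then $a_\eps-c_\eps$ vanishes on cycles, so it is a coboundary. If $\sigma\subseteq K_i$, then $z_\sigma$ is supported in $K_i$, and its $\ell^1$-norm depends only on $\sigma$ and the isomorphism type of $\mathcal L_\eps|_{K_i}$. Hence $|a_\eps(\sigma)|\le C_i\|[c_\eps]\|_{K_i}$ with $C_i$ independent of $\eps$.

(ii) For each of the finitely many systems $\mathcal L$ choose a linear map $s:C_{k-1}(X;\mathcal L)\to C_k(X;\mathcal L)$ of finite chains with $\partial s\partial=\partial$. For fixed $i$ and small $\eps$, these maps send chains in $K_i$ to chains in $K_{j(\eps)}$. So $b_\eps=c_\eps\circ s$ is defined after shrinking. It is moderate, because its value on a given simplex is one of finitely many fixed linear combinations of values of $c_\eps$. Writing $c_\eps=h_\eps\circ\partial$ on the original complex, we get $\delta b_\eps=h_\eps\circ\partial s\partial=c_\eps$.\ep

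\begin{prop}\label{exist}
Let $f_\eps:K_{j(\eps)}\to Y_{r_\eps}$ be arbitrary Lipschitz maps, and let $(a_{k,\eps})_\eps$ be moderate nets of cocycles cohomologous to $\kappa_k(f_\eps)$. Then, after shrinking, there are homotopies from $(f_\eps)_\eps$ to a projection net $(p_\eps)_\eps$ such that, identifying coefficients along them, each $(\kappa_k(p_\eps)-a_{k,\eps})_\eps$ is the coboundary of a moderate net.
\end{prop}
\pr Let $\lambda_\eps(\sigma)$ be the maximum of $1$ and of all $|a_{k,\eps}(\tau)|$ with $\tau\subseteq\sigma$. This is moderate for each fixed $\sigma$. Proposition \ref{control}, with $A=\emptyset$, deforms $f_\eps$ into a Lipschitz moderate net $g_\eps$ such that $\kappa_k(g_\eps)-a_{k,\eps}$ has a bounded primitive. Approximate $g_\eps$ by a projection net $p_\eps$ using Lemma \ref{smooth}. After shrinking, $\rho((1-t)g_\eps+tp_\eps)$ is a Lipschitz moderate net of homotopies. Its cochains $h_k$ are moderate, and (\ref{stokes}) finishes the proof.\ep

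\begin{prop}\label{unique}
Let $(p_\eps)_\eps$ and $(q_\eps)_\eps$ be projection nets joined by arbitrary Lipschitz homotopies $F_\eps$ over $K_{j(\eps)}$. Suppose that, identifying coefficients along $F_\eps$,
\[
\kappa_k(q_\eps)-\kappa_k(p_\eps)=\delta b_{k,\eps}\qquad(2\le k\le n+1)
\]
with moderate nets $(b_{k,\eps})_\eps$. Then $p\,\G(X)^m\cong q\,\G(X)^m$.
\end{prop}
\pr The constants of Lemma \ref{adjust} do not depend on the maps. So we can shrink to achieve $C(K_{j(\eps)})\le1/\eps$. By (\ref{stokes}) and that lemma, there are homotopies $F_\eps'$ from $p_\eps$ to $q_\eps$ with $|h_k(F'_\eps)-b_{k,\eps}|\le1/\eps$. In particular, the nets $h_k(F'_\eps)$ are moderate.

Regard $F'_\eps$ as a map on $T=[0,1]\times K_{j(\eps)}$, and put $A=\{0,1\}\times K_{j(\eps)}$ and $a_k=\kappa_k(F'_\eps)$. The values of $a_k$ outside $A$ are those of $h_k(F'_\eps)$. Hence the smallest function $\lambda_\eps$ admissible in Proposition \ref{control} is moderate on each fixed cell. That proposition yields a Lipschitz moderate net of homotopies from $p_\eps$ to $q_\eps$, and Lemma \ref{kato} applies.\ep

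Call a real bundle net {\em tame} if there are finitely many sign systems on $X$ such that, for each $j$ and small $\eps$, $o(E_\eps)|_{K_j}$ is isomorphic to the restriction of one of them. This property depends only on the equivalence class. Constant nets and nets of orientable bundles are tame. We can now prove our main result.

\begin{theorem}\label{main}
Let $X$ be a connected manifold.
\begin{itemize}
\item[(i)] The map $\beta:\Proj\G(X)\to\V(X)$ is surjective.
\item[(ii)] If $\K=\C$, or if $\K=\R$ and $H^1(X;\Z/2)$ is finite, then $\beta$ is an isomorphism of semirings
\[
\Proj\G(X)\cong\V(X).
\]
\item[(iii)] If $\K=\R$, the class of any tame moderate net has exactly one preimage.
\end{itemize}
\end{theorem}
\pr (i) Given a moderate bundle net, use (G1) to choose $f_\eps:K_{j(\eps)}\to Y_{r_\eps}$ with $\im f_\eps\cong E_\eps|_{K_{j(\eps)}}$. Lemma \ref{linear} (i) applies to each component of $\kappa_k(f_\eps)$. Proposition \ref{exist} then gives a projection net with $(\im p_\eps)_\eps$ equivalent to $(E_\eps)_\eps$. Together with Proposition \ref{beta}, this also shows that $\V(X)$ is closed under $\oplus$ and $\otimes$ and that $\beta$ is a homomorphism.

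Next let $(\im p_\eps)_\eps$ and $(\im q_\eps)_\eps$ be equivalent, and assume that they are complex or tame. We may take the matrices to be of the same size. By (G1) and the diagonal principle, $p_\eps$ and $q_\eps$ are homotopic over some $K_{j(\eps)}$. The nets $\kappa_k(q_\eps)-\kappa_k(p_\eps)$ are moderate, and by (\ref{stokes}) they consist of coboundaries. Each of their components has coefficients in the trivial system or in $o(\im p_\eps)$. So after shrinking, Lemma \ref{linear} (ii) provides moderate primitives, and the modules are isomorphic by Proposition \ref{unique}. This proves (iii) and the complex case of (ii).

It remains to show that every real bundle net is tame if $H^1(X;\Z/2)$ is finite. For fixed $j$, the images of the restriction maps $H^1(K_l;\Z/2)\to H^1(K_j;\Z/2)$ stabilize as $l\to\infty$, since these groups are finite. The stable images form an inverse system with surjective maps and with limit $H^1(X;\Z/2)$. So a sign system on $K_j$ that extends to a sufficiently large $K_l$ extends to $X$. This applies to $o(E_\eps)|_{K_j}$ for small $\eps$.\ep

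The hypothesis on $H^1(X;\Z/2)$ in (ii) cannot be omitted.

\begin{example}\label{sharp}\rm
Let $\K=\R$, $\Sigma=\R^2\setminus\{(j,0):j=1,2,\dots\}$ and $X=\Sigma\times S^1$, with points $(y,\vartheta)$. Choose smooth maps $\phi_j:\Sigma\to\R/2\pi\Z$ that vanish for $y_1\le j$ and have degree one on a small circle around $(j,0)$. A suitable function of the polar angle at $(j,0)$ will do. Let $P(\phi)$ be the projection of $\R^3$ onto the span of $e_1$ and $\cos(\phi/2)e_2+\sin(\phi/2)e_3$. Let $R(t)$ be the rotation by $t$ in the $(e_1,e_2)$-plane. Partition $I$ into sets $S_1,S_2,\dots$, each accumulating at $0$. For $\eps\in S_j$ put $\mu_\eps=\lceil\eps^{-j}\rceil$ and
\[
p_\eps=P(\phi_j(y)),\qquad q_\eps=R(\mu_\eps\vartheta)\,p_\eps\,R(-\mu_\eps\vartheta).
\]
On a given compact set all but finitely many $\phi_j$ vanish, and $R(t)$ commutes with $P(0)$. So both nets are moderate. Moreover, $\im p_\eps\cong\im q_\eps$ on all of $X$ for every $\eps$.

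Suppose that the modules were isomorphic, and take $u_\eps,v_\eps$ as in (\ref{uv}). The plane loop $\gamma_\eps(\vartheta)=u_\eps(0,\vartheta)e_1$ then satisfies $|\gamma_\eps|\ge\eps^N$ and $|\gamma_\eps'|\le\eps^{-N}$ for some $N$ and all small $\eps$. Its winding number is at most $\eps^{-2N}$.

Fix $j>2N$, and let $D\subseteq\Sigma$ consist of the small circle around $(j,0)$ and an arc joining it to $0$. For small $\eps\in S_j$, the section $R(-\mu_\eps\vartheta)u_\eps e_1$ of $\im p_\eps$ has no zero over $D\times S^1$. Its winding numbers along the circles $\{y\}\times S^1$ form a parallel section of the orientation system of $\im P(\phi_j)$ over $D$. This system is nontrivial, so the winding numbers vanish. Thus $\gamma_\eps$ has winding number $\mu_\eps\ge\eps^{-j}$, a contradiction.
\end{example}

To cover all real modules we have to retain the Euler class at the level of cocycles.

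\begin{defi}
A {\em marked net} is a moderate real bundle net $(E_\eps)_\eps$ together with a moderate net of cocycles $\eta_\eps$ on some $K_{j(\eps)}$ representing the Euler classes. We put $\eta_\eps=0$ if $r_\eps$ is odd or zero. Two marked nets are {\em equivalent} if over some $K_{j(\eps)}$ there are isomorphisms $\theta_\eps:E_\eps\to E'_\eps$ such that $(\theta_\eps^*\eta'_\eps-\eta_\eps)_\eps$ is the coboundary of a moderate net.
\end{defi}

Here $\theta_\eps$ acts only through the induced identification of orientation systems. Again no estimate is imposed on it.

\begin{theorem}\label{real}
Let $\K=\R$ and let $X$ be any connected manifold. Marking $(\im p_\eps)_\eps$ by the integrals of its Euler form over the simplices defines a bijection from $\Proj\G(X)$ onto the set of equivalence classes of marked nets.
\end{theorem}
\pr To see that the map is well defined, let $p$ and $q$ have isomorphic images. The Euler form is unaffected by adding zero rows and columns, so we may assume that both matrices have size $m$. With $u_\eps,v_\eps$ as in (\ref{uv}), put
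\[
J_\eps(t)=\begin{pmatrix}\cos(\pi t/2)\,p_\eps\\ \sin(\pi t/2)\,u_\eps\end{pmatrix},\qquad
F_\eps=J_\eps\,(J_\eps^*J_\eps+1-p_\eps)^{-1}J_\eps^* .
\]
By (\ref{uv}) and the moderateness of $v_\eps$, the matrix being inverted is bounded below by a power of $\eps$ on each compact set, for small $\eps$. Hence over some $K_{j(\eps)}$ the projections $F_\eps$ onto the image of $J_\eps$ form a moderate net of homotopies from $p_\eps\oplus0$ to $0\oplus q_\eps$. They transport orientations as $u_\eps$ does. By (\ref{stokes}) the two marked nets are equivalent.

For surjectivity, argue as for Theorem \ref{main} (i), but take the given marking as the Euler component of $a_{k,\eps}$. The last assertion of Proposition \ref{exist} says that the resulting marked net is equivalent to the given one.

For injectivity, use (G1) to turn the isomorphisms $\theta_\eps$ into homotopies that transport orientations in the same way. The Euler component of $\kappa_k(q_\eps)-\kappa_k(p_\eps)$ has a moderate primitive by hypothesis. The other components have trivial coefficients, so they have moderate primitives by Lemma \ref{linear} (ii). Now apply Proposition \ref{unique}.\ep

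\section{Generalized sections, $K$-theory}\label{appl}

We first determine exactly how much information is lost in passing from $E$ to the module (\ref{ksthm}).

\begin{cor}\label{sections}
Let $E,E'$ be smooth vector bundles over $X$, both real or both complex. Then $\Gamma_\G(X,E)\cong\Gamma_\G(X,E')$ as $\G(X)$-modules if and only if $E$ and $E'$ are isomorphic over every compact subset of $X$.
\end{cor}
\pr Constant real nets are tame, so this follows from Proposition \ref{beta} and Theorem \ref{main}.\ep

\begin{example}\rm
Let $X$ be the complement of the dyadic solenoid in $S^3$. Alexander duality gives $H_1(X;\Z)=\Z[\frac12]$ and $H_2(X;\Z)=0$. Thus $H^2(X;\Z)=\Ext(\Z[\frac12],\Z)$, which is uncountable. The restriction map to $H^2(K_j;\Z)$ factors through $\Ext(B_j,\Z)$, where $B_j$ is the image of $H_1(K_j;\Z)$ in $\Z[\frac12]$. As $B_j$ is free, this map is zero. So $X$ carries uncountably many pairwise non-isomorphic complex line bundles $E$, and for every one of them $\Gamma_\G(X,E)$ is free of rank one.
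\end{example}

Let $\widetilde\Z$ be the ring of generalized integers, that is, of moderate nets in $\Z$ modulo those which vanish for small $\eps$. Let $\widetilde\Z_b$ be the subring of bounded nets. We write $\rK$ for reduced topological $K$-theory over $\K$.

\begin{cor}\label{kzero}
If $X$ has the homotopy type of a finite complex, then
\[
K_0(\G(X))\cong\widetilde\Z_b\oplus\big(\rK(X)\otimes_\Z\widetilde\Z\big).
\]
If moreover $\K=\C$, then $\Pic\G(X)\cong H^2(X;\Z)\otimes_\Z\widetilde\Z$.
\end{cor}
\pr By Theorem \ref{main} (ii) and homotopy invariance, $\Proj\G(X)\cong\V(K)$ for a connected finite complex $K$, of dimension $d$ say. For a finitely generated abelian group $H$, the group $H\otimes\widetilde\Z$ consists of the nets in $H$ with moderate image in $H\otimes\R$, modulo those which vanish for small $\eps$. This is seen by decomposing $H$ into cyclic groups.

The Chern character, preceded by complexification if $\K=\R$, is injective on $\rK(K)\otimes\R$. Its components of positive degree and the Chern resp.\ Pontryagin classes are polynomials in each other. So these classes are moderate precisely if $[E_\eps]-r_\eps$ is moderate in $\rK(K)\otimes\R$. Therefore $(E_\eps)_\eps\mapsto(r_\eps,[E_\eps]-r_\eps)_\eps$ induces a homomorphism between the two groups in question. It is surjective because nets of trivial bundles generate $\widetilde\Z_b$ and every reduced class is represented by a bundle of the odd rank $2d+1$, for which there is no Euler condition. It is injective because stably isomorphic bundles of equal rank become isomorphic after adding a trivial bundle of rank $d+1$.

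Finally, invertible modules correspond to nets with $r_\eps=1$ for small $\eps$, and complex line bundles are classified by their first Chern class in $H^2(K;\Z)$.\ep

For $S\subseteq I$ let $e_S\in\G(X)$ be the idempotent constant given by the characteristic function of $S$. The modules $e_S\Gamma_\G(X,E)$ are projective by \cite{ks}, Th.\ 5. The natural converse of that theorem would say that their finite direct sums exhaust $\Proj\G(X)$. We can decide when this is so.

\begin{cor}
Let $\K=\C$ and let $X$ have the homotopy type of a finite complex. The following are equivalent:
\begin{itemize}
\item[(i)] Every finitely generated projective $\G(X)$-module is isomorphic to a finite direct sum of modules $e_S\Gamma_\G(X,E)$.
\item[(ii)] $H^{2i}(X;\R)=0$ for all $i\ge1$.
\end{itemize}
\end{cor}
\pr Let $K$ be as above. By Theorem \ref{main}, the sums in (i) correspond exactly to the nets over $K$ in which only finitely many isomorphism types occur for small $\eps$. If (ii) holds, the groups $H^k(K;\pi_k(BU(r)))$, $k\ge1$, are finite, since $\pi_k(BU(r))$ is finite for odd $k$. By obstruction theory there are then only finitely many bundles of each rank, and (i) follows. If (ii) fails, $\rK(K)$ has an element $\xi$ of infinite order. Bundles of rank $2d+1$ representing $\lfloor1/\eps\rfloor\xi$ form a moderate net with infinitely many isomorphism types in every neighborhood of $\eps=0$.\ep

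For contractible $X$, Theorem \ref{main} says that a finitely generated projective $\G(X)$-module is determined by its net of ranks, and is free if that net is eventually constant. On $S^2$, by contrast, the complex algebra has Picard group $\widetilde\Z$. The modules $\Gamma_\G(S^2,E)$ account only for the subgroup $\Z$. There is an invertible $\G(S^2)$-module of degree $(\lfloor1/\eps\rfloor)_\eps$, unique up to isomorphism, and there is none of degree $(\lfloor e^{1/\eps}\rfloor)_\eps$.

\end{document}
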